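# The coalgebraic Janin–Walukiewicz theorem without determinization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enqvist, Seifan and Venema proved that the coalgebraic μ-calculus is the bisimulation-invariant fragment of coalgebraic monadic second-order logic whenever the functor admits an adequate uniform construction. Their proof rests on the determinization of ω-automata. We replace determinization by a greedy rule for reordering a finite list. The resulting proof assumes only elementary facts about fixpoints. It also yields their translation of MSO into automata and their theorem on global neighborhood bisimulations.

## 1. Introduction

Janin and Walukiewicz [1] proved that the modal μ-calculus is the bisimulation-invariant fragment of MSO on Kripke models, using Walukiewicz's automata for arbitrarily branching trees [2]. Enqvist, Seifan and Venema generalized this to coalgebras. The terms in their theorem are defined in Section 2.

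**Theorem A** ([3, Theorem 2], [4]). *Let $T$ be a set functor that admits an adequate uniform construction for every finite set of monotone one-step formulas. Then a formula of $\mathrm{MSO}_T$ is invariant under behavioral equivalence if and only if it is equivalent to a formula of $\mu\mathrm{ML}_T$.*

We use the finite-set hypothesis of the journal version [4]. It follows from the hypothesis of [3], which asks for adequacy for all formulas of any given quantifier depth.

**Previous proofs.** The proofs in [3, 4] are the simplest I know. Their main difficulty is the existential quantifier, which they handle by a simulation theorem. An alternating automaton is turned into an automaton whose states are binary relations, and strategies are translated in both directions. The result is then composed with a deterministic parity automaton that detects bad traces. That automaton comes from the determinization theorem of McNaughton and Safra [5, 6]. The proofs also invoke positional determinacy of parity games and a translation of modal automata into formulas [7].

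A different route to a theorem of this kind, through disjunctive bases, was withdrawn in the corrected version of [8]. Blumensath [9] develops related automata and fixpoint logics for trees with structured successor sets.

**What is new.** We eliminate the existential quantifier without determinizing anything. The truth of a nested fixpoint is witnessed by finitely many ordinals at each node of a tree. We guess how the ordinals at a node compare with those at its parent. Because these comparisons are *linear*, infinite descent can be detected by keeping the values in a list and watching the first position that changes.

This list lemma (Lemma 2) and its use in Proposition 3 are, to my knowledge, new. They replace both the simulation theorem and the determinization theorem behind it. The proof of Theorem A, in Sections 3–6, cites no theorem about automata, games or MSO. Section 7 derives the other two headline theorems of [3]. There a pigeonhole argument replaces the long Ehrenfeucht–Fraïssé analysis of [3].

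**Borrowed ideas.** Lemma 1 is the signature argument of Streett, Emerson and Jutla [10, 11], and the unravelling in Lemma 4 is that of [3]. Both are proved here in full. Reading a priority from the first change in a list is familiar from appearance records and compact Safra trees [12, 13]. Order types serve as states in work on constraint and register automata [14, 15]. Nondeterministic substitutes for determinization appear, in another form, in [16].

## 2. Definitions

A *model* is a triple $\mathbb S=(S,\sigma,V)$ with $\sigma:S\to TS$ and $V(p)\subseteq S$ for each variable $p$. A *homomorphism* $f:\mathbb S\to\mathbb S'$ satisfies $Tf\circ\sigma=\sigma'\circ f$ and $V(p)=f^{-1}V'(p)$. Two pointed models are *behaviorally equivalent* if homomorphisms into a common model identify their points.

A *lifting* is a family of monotone maps $\lambda_X:\mathcal P(X)^k\to\mathcal P(TX)$ that is natural: for every $f:X\to Y$,
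$$\alpha\in\lambda_X(f^{-1}\vec Z)\iff Tf(\alpha)\in\lambda_Y(\vec Z).$$
There are three languages.

- $\mu\mathrm{ML}_T$ is built from $p,\neg p,\top,\bot$ using $\wedge,\vee$, liftings, and fixpoints $\mu p,\nu p$ of formulas positive in $p$. A point $s$ satisfies $\lambda(\vec\psi)$ if $\sigma(s)\in\lambda_S([\![\vec\psi]\!])$.
- $\mathrm{MSO}_T$ is built using $\neg,\vee,\exists p$ from $\bot$, $p\subseteq q$, $\mathrm{sr}(p)$ and $\lambda(p,\vec q)$. Here $\mathrm{sr}(p)$ says that $V(p)$ is the singleton of the distinguished point. The atom $\lambda(p,\vec q)$ says that $\sigma(s)\in\lambda_S(V(\vec q))$ for all $s\in V(p)$.
- *One-step formulas* are built using $\neg,\vee,\exists a$ from $a\subseteq b$ and $\lambda(\vec a)$. They are evaluated in *one-step models* $(X,\alpha,Z)$, where $\alpha\in TX$ and $Z_a\subseteq X$ for each free variable $a$. The atom $\lambda(\vec a)$ says that $\alpha\in\lambda_X(Z_{\vec a})$.

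One-step formulas can express the Boolean operations on sets, and by naturality they are invariant under isomorphism. Such a formula is *monotone* if enlarging the sets $Z_a$ preserves its truth.

A *cover* of $(X,\alpha)$ is a triple $(Y,\beta,h)$ with $\beta\in TY$, $h:Y\to X$ and $Th(\beta)=\alpha$. A *uniform construction* assigns a cover $(X_*,\alpha_*,h_\alpha)$ to every $(X,\alpha)$. It is *adequate* for a set $\Gamma$ of one-step formulas if
$$(X_*,\alpha_*,h_\alpha^{-1}f^{-1}Z)\models\delta\iff(Y_*,\beta_*,h_\beta^{-1}Z)\models\delta\tag{1}$$
whenever $\delta\in\Gamma$, $f:X\to Y$, $\beta=Tf(\alpha)$, and $Z$ is a valuation on $Y$.

We use three elementary facts about monotone maps on powersets [17, Chapter 1]. Let $\eta\in\{\mu,\nu\}$.

- **Iteration and duality.** Least and greatest fixpoints are reached by transfinite iteration, and complementation interchanges them.
- **Transfer.** If $G\circ f^{-1}=f^{-1}\circ F$, then $\eta G=f^{-1}(\eta F)$. Indeed, $f^{-1}$ preserves unions and intersections, so it matches the iterates. By induction the same holds for nested fixpoints.
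- **Bekić's identity.** The first component of $\eta(x,y).(F(x,y),G(x,y))$ is $\eta x.F(x,\eta y.G(x,y))$, and symmetrically for the second. Hence finite simultaneous fixpoints, nested or not, can be written componentwise in the μ-calculus.

## 3. Ranks for nested fixpoints

Let $F:\mathcal P(U)\to\mathcal P(U)$ be monotone, and let $\Omega:U\to\{0,\dots,d\}$ assign *priorities*. Put $\eta_j=\nu$ for even $j$ and $\eta_j=\mu$ for odd $j$. The *solution* is
$$\mathrm{Sol}(F,\Omega)=\eta_0X_0\cdots\eta_dX_d.\,F(\{u:u\in X_{\Omega(u)}\}).$$
Increasing $d$ only adds vacuous binders. With $F^\partial(X)=U\setminus F(U\setminus X)$, duality gives
$$\mathrm{Sol}(F^\partial,\Omega+1)=U\setminus\mathrm{Sol}(F,\Omega).\tag{2}$$

An infinite sequence of priorities is *good* if the least value occurring infinitely often is even. A *justification* of a set $W\subseteq U$ is a relation $\to$ on $W$ such that:

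- **(J1)** $u\in F(\{u':u\to u'\})$ for every $u\in W$;
- **(J2)** the priorities along every infinite path are good.

A *descent* in a linear order is an infinite sequence that is eventually non-increasing but not eventually constant. The ordinals contain no descent. For vectors $y,y'$ over a linear order, write
$$y\rhd_j y'\quad\text{if } y_k\ge y'_k\text{ for all }k\le j,\text{ and }y_j>y'_j\text{ in case }j\text{ is odd}.$$
The following is immediate from the definitions.

**(D)** If $y^0\rhd_{j_1}y^1\rhd_{j_2}y^2\cdots$ and the least value $j$ occurring infinitely often among the $j_t$ is odd, then $(y^t_j)_t$ is a descent.

**Lemma 1.** *Let $W=\mathrm{Sol}(F,\Omega)$.*

*(a) There is a map $\rho:U\to\mathrm{Ord}^{d+1}$ such that the relation on $W$ given by $u\to u'\iff\rho(u)\rhd_{\Omega(u')}\rho(u')$ is a justification.*

*(b) Every set with a justification is contained in $W$.*

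*Proof.* (a) Condition (J2) holds for any $\rho$, by (D). Condition (J1) follows from the case $m=0$ of the next statement, which we prove by downward induction on $m$.

> If $G$ is monotone and $W=\eta_mX_m\cdots\eta_dX_d.\,G(X_m,\dots,X_d)$, then there are ordinal-valued maps $\rho=(\rho_m,\dots,\rho_d)$ such that every $u\in W$ lies in $G(W^u_m,\dots,W^u_d)$, where $W^u_j=\{u'\in W:\rho(u)\rhd_j\rho(u')\}$.

Values of $\rho$ outside $W$ are irrelevant, and the case $m=d+1$ is trivial. For $m\le d$, let $H(X)$ be the nested fixpoint of $G(X,-)$, so that $W=\eta_mH$.

If $m$ is even, use $W=H(W)$. Take the ranks for $G(W,-)$ and add $\rho_m=0$.

If $m$ is odd, $W$ is the union of the iterates $W^\xi=H(W^{<\xi})$, where $W^{<\xi}=\bigcup_{\zeta<\xi}W^\zeta$ and $\xi$ runs up to the closure ordinal. Take ranks $\rho^\xi$ for each $G(W^{<\xi},-)$, and an ordinal $\gamma$ above all their values. If $u$ first appears in $W^\xi$, put
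$$\rho_m(u)=\xi,\qquad\rho_k(u)=\gamma\cdot\xi+\rho^\xi_k(u)\quad(k>m).$$
Then $W^u_m=W^{<\xi}$. For $j>m$, the set $W^u_j$ contains every $u'\in W^\xi$ with $\rho^\xi(u)\rhd_j\rho^\xi(u')$. Indeed, either $u'$ appeared before stage $\xi$ and all its ranks are smaller than those of $u$, or it appeared at stage $\xi$ and the comparisons are unchanged. Monotonicity of $G$ completes the induction.

(b) Let $\to$ justify a set $W_0$. By (a) and (2), $U\setminus W$ has a justification $\to'$ with respect to $(F^\partial,\Omega+1)$. Suppose $u\in W_0\setminus W$, and let $E,E'$ be its successor sets under the two relations. Then $u\in F(E)$ and $u\notin F(U\setminus E')$, so $E$ meets $E'$. A common successor again lies in $W_0\setminus W$. Repeating this gives an infinite path that is good for both $\Omega$ and $\Omega+1$, which is impossible. ∎

## 4. The list lemma

Let $L$ be a linear order and $x\in L^n$. Given $n$ new values in $L$, with repetitions allowed, arrange them into a list $y$ by the following rule.

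> For $i=1,\dots,n$ in turn, let $y_i$ be the largest unused value that is $\le x_i$. If there is none, let $y_i$ be the largest unused value.

Write $x\rightsquigarrow y$ if $y$ is arranged in this way. For example, $(5,2,7)\rightsquigarrow(4,8,3)$. We always have $x\rightsquigarrow x$.

If $i$ is the first position at which $x$ and $y$ differ, put
$$\mathrm{pr}(x,y)=\begin{cases}2i&\text{if }y_i>x_i,\\ 2i+1&\text{if }y_i<x_i.\end{cases}$$
Put $\mathrm{pr}(x,x)=2n+2$.

**Lemma 2.** *Let $x^0\rightsquigarrow x^1\rightsquigarrow\cdots$. The priorities $\mathrm{pr}(x^t,x^{t+1})$ are good if and only if there is no descent $(z_t)$ with each $z_t$ an entry of $x^t$.*

*Proof.* If the lists are eventually constant, both conditions hold. Otherwise let $i$ be the first position that changes infinitely often. Discard an initial segment so that all earlier positions are constant. The priorities are good exactly when position $i$ increases infinitely often. If it does not, then $(x^t_i)_t$ is a descent.

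Suppose that position $i$ increases infinitely often and that $(z_t)$ is a descent. A descent takes each value only finitely often. So after discarding another initial segment, $(z_t)$ is non-increasing and $z_t$ is always among $x^t_i,\dots,x^t_n$.

Just after position $i$ increases, it holds the largest of these values, so $z_t\le x^t_i$ for some $t$. But whenever $z_t\le x^t_i$, the value $z_{t+1}$ is a candidate in the first clause of the rule. Hence
$$z_{t+1}\le x^{t+1}_i\le x^t_i.$$
By induction position $i$ never increases again, a contradiction. ∎

## 5. MSO on trees

A *tree model* is a model whose carrier $N$ is a rooted tree, of arbitrary branching, with the root as distinguished point. Each node $v$, with set of children $C_v$, carries an element $\alpha_v\in TC_v$ whose image under the inclusion $C_v\subseteq N$ is $\sigma(v)$.

Fix a finite set $P$ of variables. The *color* of a point $v$ is $c(v)=\{p\in P:v\in V(p)\}$.

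A *system* $\mathcal A=(A,\Omega,\delta,\iota)$ consists of:

- a finite set $A$ of states, with priorities $\Omega:A\to\{0,\dots,d\}$;
- monotone one-step formulas $\delta_{a,c}$ with free variables in $A$, for $a\in A$ and $c\subseteq P$;
- a positive Boolean formula $\iota$ over $A$.

Identify a set $X\subseteq A\times N$ with the family $(X_b)_{b\in A}$ of its sections. On a tree model, the system defines the monotone map
$$F(X)=\{(a,v):(C_v,\alpha_v,(X_b\cap C_v)_{b\in A})\models\delta_{a,c(v)}\}.$$
Give $(a,v)$ the priority $\Omega(a)$. The system *holds* if $\{a:(a,\mathrm{root})\in\mathrm{Sol}(F,\Omega)\}$ satisfies $\iota$.

**Proposition 3.** *Every $\mathrm{MSO}_T$ formula whose variables lie in $P$ is equivalent on tree models to a system. The system is effectively constructed and uses only the liftings in the formula.*

*Proof.* We use induction on the formula.

**Atoms.** Take all priorities to be $0$ and $\iota=a$. Write $\mathrm{all}(a)$ for $\forall z.\,z\subseteq a$, and let square brackets denote truth values.

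- For $\bot$, take $\delta_{a,c}=\bot$.
- For $p\subseteq q$, take $\delta_{a,c}=[p\notin c\text{ or }q\in c]\wedge\mathrm{all}(a)$.
- For $\mathrm{sr}(p)$, take $\delta_{a,c}=[p\in c]\wedge\mathrm{all}(b)$ and $\delta_{b,c}=[p\notin c]\wedge\mathrm{all}(b)$.
- For $\lambda(p,\vec q)$, take $\delta_{a,c}=([p\notin c]\vee\lambda(\vec b))\wedge\mathrm{all}(a)$ and $\delta_{b_i,c}=[q_i\in c]$. This is correct by naturality along $C_v\subseteq N$.

**Connectives.** For a disjunction, take the disjoint union of the two systems, with $\iota_1\vee\iota_2$. For a negation, replace $\iota$ and each $\delta_{a,c}$ by their Boolean duals and add $1$ to the priorities. This is correct by (2).

**The quantifier $\exists p$.** Let $\mathcal A$ be given, and put $n=|A|(d+1)$. A *record* over a linear order $L$ is a triple $r=(B,\rho,x)$, where $B\subseteq A$, $\rho:A\to L^{d+1}$, and $x\in L^n$ lists the $n$ values $\rho_j(a)$ in some order. A *step* is a pair $(r,r')$ of records over the same order with $x\rightsquigarrow x'$.

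The *type* of a record or step consists of its sets of states and the outcomes of all comparisons between its entries. The set $Q$ of types of steps is finite. The type $q$ of $(r,r')$ determines
$$B_q=B',\qquad\Omega'(q)=\mathrm{pr}(x,x'),\qquad E_q=\{(a,b)\in B\times B':\rho(a)\rhd_{\Omega(b)}\rho'(b)\}.$$
Say that $q'$ *follows* $q$ if the first record of $q'$ has the same type as the second record of $q$.

The new system $\mathcal A'$ has states $Q$, priorities $\Omega'$, and $\iota'=\bigvee\{q:B_q\models\iota\}$. Its formula $\delta'_{q,c}$ says the following about a valuation $(Z_{q'})_{q'\in Q}$.

> There are a color $c'\in\{c\setminus\{p\},\,c\cup\{p\}\}$ and a partition of the domain into possibly empty sets $Y_{q'}\subseteq Z_{q'}$, indexed by the types $q'$ that follow $q$, such that for every $a\in B_q$ the formula $\delta_{a,c'}$ holds under the valuation $b\mapsto\bigcup\{Y_{q'}:(a,b)\in E_{q'}\}$.

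All index sets are finite, so this is a one-step formula. It is monotone because the $Z_{q'}$ occur only as upper bounds. We show that $\mathcal A'$ holds if and only if $\mathcal A$ holds for some value of $p$.

*Suppose $\mathcal A$ holds for some value of $p$.* Let $W$ be its solution, and take $\rho$ and $\to$ from Lemma 1(a). Give each node $v$ the record
$$r_v=(\{a:(a,v)\in W\},\ \rho(-,v),\ x_v),$$
arranging the lists from the root downwards so that $x_v\rightsquigarrow x_w$ for $w\in C_v$. Let $q_w$ be the type of $(r_v,r_w)$, and let $q_{\rm root}$ be the type of $(r_{\rm root},r_{\rm root})$.

For $w\in C_v$, the type $q_w$ follows $q_v$, and $(a,b)\in E_{q_w}$ exactly when $(a,v)\to(b,w)$. So $\delta'_{q_v,c(v)}$ is witnessed by the modified color of $v$ and the partition $Y_{q'}=\{w\in C_v:q_w=q'\}$. The ordinals contain no descent, so by Lemma 2 the priorities $\Omega'(q_v)$ are good along every infinite branch. Thus the tree edges justify the set $\{(q_v,v):v\in N\}$. Since $B_{q_{\rm root}}\models\iota$, Lemma 1(b) shows that $\mathcal A'$ holds.

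*Suppose $\mathcal A'$ holds.* Take a justification $\to'$ of its solution, and choose $(q_{\rm root},\mathrm{root})$ in the solution with $B_{q_{\rm root}}\models\iota$. Proceed downwards. At $(q_v,v)$, condition (J1) supplies a color $c'$ and a partition of $C_v$. Make $p$ true at $v$ exactly when $p\in c'$, and let $q_w$ be the index of the cell containing the child $w$. Then $q_w$ follows $q_v$, and $(q_v,v)\to'(q_w,w)$. In particular, the priorities $\Omega'(q_v)$ are good along every infinite branch.

On the set $W=\{(a,v):a\in B_{q_v}\}$ define
$$(a,v)\to(b,w)\iff w\in C_v\text{ and }(a,b)\in E_{q_w}.$$
By the definition of $\delta'$, this satisfies (J1) for $\mathcal A$ with the chosen value of $p$.

For (J2), consider an infinite path $(a_0,v_0)\to(a_1,v_1)\to\cdots$. Choose records $r_0,r_1,\dots$ over $\mathbb Q$ such that $(r_t,r_{t+1})$ has type $q_{v_{t+1}}$. They can be chosen successively: consecutive types agree on their shared record, and an embedding of a finite linear order into $\mathbb Q$ extends to any larger finite linear order. The lists of these records have good priorities, so by Lemma 2 no descent runs through their entries. Applying (D) to the rank vectors of $a_t$ in $r_t$ shows that the priorities $\Omega(a_t)$ are good.

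Thus $W$ has a justification. By Lemma 1(b) and the positivity of $\iota$, the system $\mathcal A$ holds. ∎

## 6. Proof of Theorem A

**Lemma 4.** *Let $\mathcal A$ be a system equivalent to $\varphi$ on tree models, and let $\theta_{a,c}$ be positive modal formulas in the variables $A$. There is a fixpoint formula $\psi$, using only the modalities of the $\theta_{a,c}$, with the following property.*

*Suppose that for each point $s$ of a model $\mathbb S$ there is a cover $(Y_s,\beta_s,h_s)$ of $(S,\sigma(s))$ such that*
$$(Y_s,\beta_s,h_s^{-1}Z)\models\delta_{a,c}\iff s\models\theta_{a,c}(Z)\tag{3}$$
*for all $a$, $c$ and $Z:A\to\mathcal P(S)$. Then for each $s_0\in S$ there are a tree model $\mathbb T$ and a homomorphism $f:\mathbb T\to\mathbb S$, sending the root to $s_0$, such that*
$$\mathbb T\models\varphi\iff\mathbb S,s_0\models\psi.$$
*If $h_{s_0}$ is onto, so is $f$.*

*Proof.* On $\mathcal P(A\times S)$ define $F^*(X)=\{(a,s):s\models\theta_{a,c(s)}(X)\}$. Its $a$-component is defined by the formula
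$$\bigvee_{c\subseteq P}\Big(\bigwedge_{p\in c}p\ \wedge\bigwedge_{p\in P\setminus c}\neg p\ \wedge\ \theta_{a,c}\Big).$$
By Bekić's identity, the components of $\mathrm{Sol}(F^*,\Omega)$ are defined by fixpoint formulas $\psi_a$ that do not depend on $\mathbb S$. Put $\psi=\iota((\psi_a)_{a\in A})$.

Build $\mathbb T$ and $f$ from the root downwards, starting with $f(\mathrm{root})=s_0$. If $f(v)=s$, let $(C_v,\alpha_v)$ be a fresh copy of $(Y_s,\beta_s)$, and let $f$ act on $C_v$ as $h_s$. Pull the valuation back along $f$. Since $Th_s(\beta_s)=\sigma(s)$, the map $f$ is a homomorphism. Its image contains that of $h_{s_0}$.

With $g=\mathrm{id}_A\times f$, condition (3) gives $F\circ g^{-1}=g^{-1}\circ F^*$. By transfer, $\mathrm{Sol}(F,\Omega)=g^{-1}\mathrm{Sol}(F^*,\Omega)$. Evaluating $\iota$ at the root gives the equivalence. ∎

*Proof of Theorem A.* Let $\varphi$ be invariant. Take a system for $\varphi$ from Proposition 3, and a uniform construction adequate for its finitely many formulas $\delta=\delta_{a,c}$. Define
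$$\alpha\in\delta^*_X(Z)\iff(X_*,\alpha_*,h_\alpha^{-1}Z)\models\delta.$$
This is monotone because $\delta$ is, and (1) says exactly that it is natural. So $\delta^*$ is a lifting. With $\theta_{a,c}=\delta_{a,c}^*$, condition (3) holds in every model by definition. Lemma 4 gives $\psi\in\mu\mathrm{ML}_T$, and by invariance
$$\mathbb S,s_0\models\varphi\iff\mathbb T\models\varphi\iff\mathbb S,s_0\models\psi.$$

Conversely, truth sets of $\mu\mathrm{ML}_T$ formulas commute with inverse images under homomorphisms, by naturality and transfer. So these formulas are invariant. They are also expressible in $\mathrm{MSO}_T$. Points can be represented by singletons, the clause for a modality is then an atom $\lambda(p,\vec q)$, and least and greatest fixpoints are defined by quantifying over sets. ∎

Suppose a set $\Lambda$ of liftings is *expressively complete*, meaning that every lifting is equivalent to a positive depth-one formula over $\Lambda$. Then the $\theta_{a,c}$ can be chosen over $\Lambda$. This gives the version of Theorem A in [3] in which both logics are restricted to $\Lambda$.

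## 7. The other two theorems of [3]

### Automata

**Theorem B** ([3, Theorem 1]). *For any functor, every MSO formula can be effectively translated into a second-order parity automaton, over the same liftings, that is equivalent to it on tree models.*

Such an automaton is given by $A,\Omega,\delta$ and an initial state, and acceptance is defined by a game. At $(a,v)$, player $\exists$ picks a valuation $Z$ on $C_v$ satisfying $\delta_{a,c(v)}$. Player $\forall$ then picks $(b,w)$ with $w\in Z_b$. A player who cannot move loses, and $\exists$ wins the good infinite plays. Replacing each priority $j$ by $2d-j$ gives the max-parity convention of [3].

*Proof.* Take the system from Proposition 3, with solution $W$. From $W$, player $\exists$ wins by following a justification. From outside $W$, player $\forall$ wins by following a dual justification, whose successor sets meet every legal move of $\exists$, as in the proof of Lemma 1(b). So $W$ is the winning region of $\exists$, and $W=F(W)$.

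Add a fresh initial state with formulas $\iota((\delta_{a,c})_{a\in A})$. By monotonicity, $\exists$ wins from it exactly when the restriction of $W$ to the children of the root is a legal move. Since $W=F(W)$, this happens exactly when the system holds. ∎

### Monotone neighborhood models

Let $\mathcal MX$ be the set of upward closed families of subsets of $X$, with $\mathcal Mf(\alpha)=\{Z:f^{-1}Z\in\alpha\}$. Put $\alpha\in\Box(Z)$ if $Z\in\alpha$, and let $\Diamond$ be the dual of $\Box$. The logic $\mathrm{MMSO}$ is MSO with the single lifting $\Box$. The logic $\mu\mathrm{MML}_g$ is the μ-calculus with $\Box$, $\Diamond$, and the global modalities $[\forall]$ ("everywhere") and $[\exists]$ ("somewhere").

Call a relation between two sets *full* if every element of either set is related to some element of the other. A *global bisimulation* is a full relation between two $\mathcal M$-models with two properties. Related points agree on all variables. For each neighborhood $K$ of one of two related points, the other has a neighborhood all of whose elements are related to elements of $K$.

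**Theorem C** ([3, Theorem 3]). *An $\mathrm{MMSO}$ formula is invariant under global bisimulations if and only if it is equivalent to a formula of $\mu\mathrm{MML}_g$.*

*Proof.* Formulas of $\mu\mathrm{MML}_g$ translate into $\mathrm{MMSO}$ as before. Given a global bisimulation, consider the pairs of sets that agree on related points. These pairs are closed under the four modalities and under arbitrary unions and intersections, hence under fixpoint iteration. So formulas of $\mu\mathrm{MML}_g$ are invariant.

For the converse, let $\varphi$ be invariant and take a system for it. Let $\kappa$ be an infinite cardinal. Call a one-step model $(X,\alpha,Z)$ *$\kappa$-small* if $2^{|X|}\le\kappa$. Its *$\kappa$-cover* is the disjoint union of

- one spare copy of $X\times\kappa$, and
- for each $K\in\alpha$, $\kappa$ copies of $K\times\kappa$, called *blocks*.

The neighborhoods of the cover are the sets that include a block. The projection to $X$ is onto and sends this family to $\alpha$. We pull $Z$ back along it. This is a variant of the cover used in [3].

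A *test* is a formula $\Box\pi$, $\Diamond\pi$, $[\forall]\pi$ or $[\exists]\pi$, where $\pi$ is a positive Boolean formula over $A$, possibly constant. Up to equivalence there are finitely many tests. In a one-step model the global modalities range over $X$.

**Claim.** *Let $(X,\alpha,Z)$ and $(X',\alpha',Z')$ be $\kappa$-small, and suppose every test true in the first is true in the second. Then every monotone one-step formula true in the first $\kappa$-cover is true in the second.*

For $x\in X$ and $x'\in X'$, write $x\le x'$ if every variable true at $x$ is true at $x'$. Write $K\le K'$ if this relation is full between $K$ and $K'$. The tests $[\exists]\pi$ and $[\forall]\pi$ give $X\le X'$.

Given $K\in\alpha$, let $K'$ consist of the points of $X'$ above some point of $K$. It is defined by a positive $\pi$ that holds throughout $K$. The test $\Box\pi$ gives $K'\in\alpha'$, and $X\le X'$ gives $K\le K'$. Dually, given $K'\in\alpha'$, let $K$ consist of the points of $X$ below some point of $K'$. Its complement is defined by a positive $\pi$ that fails throughout $K'$. So $\Diamond\pi$ fails in the second model and hence in the first. Thus $K\in\alpha$, and again $K\le K'$. Therefore $\le$ is full between $\alpha$ and $\alpha'$.

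If $R$ is a full relation between sets $I,J$ of size at most $\kappa$, there is a bijection $I\times\kappa\to J\times\kappa$ that respects $R$. Indeed, both sets are in fiberwise bijection with $R\times\kappa$. Apply this first to $\alpha$ and $\alpha'$, to match the blocks. Then apply it within each matched pair of blocks, and to the spare copies. The result is an isomorphism of the two neighborhood structures along which the valuation only grows. This proves the claim.

For a monotone $\delta$, take each $\kappa$-small model whose $\kappa$-cover satisfies $\delta$, and form the conjunction of the tests true in that model. Let $\delta^\kappa$ be the disjunction of these finitely many conjunctions. By the claim, a $\kappa$-small model satisfies $\delta^\kappa$ exactly when its $\kappa$-cover satisfies $\delta$.

There are only finitely many possible tuples $(\delta^\kappa_{a,c})_{a,c}$. So one tuple $(\theta_{a,c})$ occurs for arbitrarily large $\kappa$. Lemma 4, whose proof applies unchanged when the $\theta_{a,c}$ contain global modalities, gives a formula $\psi\in\mu\mathrm{MML}_g$.

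Given $\mathbb S$, choose such a cardinal $\kappa\ge2^{|S|}$. The $\kappa$-covers satisfy (3), and the resulting homomorphism $f:\mathbb T\to\mathbb S$ is onto. Its graph is a global bisimulation, with neighborhoods matched by image and inverse image. Hence $\mathbb S,s_0\models\varphi$ iff $\mathbb T\models\varphi$ iff $\mathbb S,s_0\models\psi$. ∎
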